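\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem \ref{thm:a}}
\newtheorem*{thmB}{Theorem \ref{thm:b}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[Decomposability of nilpotent groups]
{Decomposability of finitely generated nilpotent groups by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Baumslag, Miller and Ostheimer that a finitely generated torsion-free nilpotent group can be effectively decomposed into directly indecomposable factors. The proof needs neither rational closures nor Lie algebras, and it extends to groups with torsion.
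\end{abstract}

\maketitle

\section{Introduction}

Much of the structure of a finitely generated nilpotent group can be computed from a finite presentation. One can decide membership in a subgroup, present that subgroup, and find the center \cite{BCRS}. Direct factors are harder to locate. There may be infinitely many of them, and Baumslag \cite{Baumslag} showed that even the number of indecomposable factors depends on the decomposition.

Baumslag asked whether direct decomposability is decidable for these groups. The torsion-free case is the subject of a paper by Baumslag, Miller and Ostheimer \cite{BMO}, which contains two theorems. The first removes the abelian factors.

\begin{thmA}
Given a finite presentation of a torsion-free nilpotent group $G$, one can decide whether $G$ has a nontrivial abelian direct factor, and compute a decomposition $G\cong H\times\Z^r$ in which $H$ has no such factor.
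\end{thmA}

The second is their main result, and our purpose is to give it a simpler proof.

\begin{thmB}
Given a finite presentation of a torsion-free nilpotent group $G$ with no nontrivial abelian direct factor, one can decide whether $G$ is a nontrivial direct product, and if so compute a decomposition of $G$ into directly indecomposable factors.
\end{thmB}

The only earlier proof we know is the one in \cite{BMO}. It passes from $G$ to its rational closure and then to a Lie algebra. There it invokes a Krull--Schmidt theorem and a decomposition algorithm for Lie algebras, and it uses normal automorphisms and the upper central series to carry the conclusions back to $G$.

We keep the outline of that proof, which is to list the possible factors modulo the center and then test which of them lift to $G$. We carry out both steps inside $G$ and its quotients. A single matrix of commutators yields finitely many nontrivial central elements, one of which lies in any given nonabelian direct factor. Factoring out each of these in turn, and repeating, produces the list. A pair of subgroups on the list lifts precisely when $\Hom(Z(G),\Z)$ has a basis each member of which extends to one of the two subgroups, and Smith normal form decides this. The criterion replaces Theorem~25 of \cite{BMO}, which needs correction because its test depends on a choice of coset representatives (see Section~\ref{examples}). All references to \cite{BMO} are to the arXiv version, and we assume none of its results.

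Some of the ingredients have a history. Our test for abelian factors is the one in \cite{BMO}, written in dual form. The commuting endomorphisms in Lemma~\ref{central} are a matrix form of Myasnikov's largest ring of scalars of a bilinear map \cite{Myasnikov}, also called the centroid. Wilson \cite{Wilson} decomposes finite groups by finding the idempotents of this ring and lifting the decompositions they give. Garreta, Miasnikov and Ovchinnikov \cite{GMO} use the same ring to exclude decompositions of torsion-free groups of class two.

Section~\ref{background} lists the standard algorithms we use and proves two lemmas of linear algebra. Theorem~\ref{thm:a} is proved in Section~\ref{abelian}, and Theorem~\ref{thm:b} in Section~\ref{nonabelian}. The last two sections are not needed for these proofs, but they answer two of the three questions posed in \cite{BMO}. Section~\ref{torsion} extends the algorithm to groups with torsion, and an example in Section~\ref{examples} shows that decompositions need not be unique even when there are no abelian factors. We do not address the remaining question, whether such an algorithm can be made practical.

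\section{Background material about linear algebra}
\label{background}

Groups are given by finite presentations, and subgroups by finite generating sets. Finitely generated nilpotent groups satisfy the ascending chain condition on subgroups. For these groups there are uniform algorithms to solve the word and subgroup membership problems, to present a subgroup, and to find generators for the center and for the kernel of a homomorphism (see \cite{BCRS}, \cite{Sims}). Apart from these we use only Gaussian elimination, Smith normal form, and factorization of polynomials over $\Q$.

We claim no novelty for the two lemmas of this section. Finding idempotents in a commutative algebra is a standard task \cite{FR}, and the following weak form is enough for us.

\begin{lem}
\label{idempotents}
Given a finite dimensional rational vector space $W$ and a subspace $R\leq\End(W)$ whose elements commute, one can compute finitely many nonzero vectors of $W$ such that every nonzero idempotent in $R$ fixes one of them.
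\end{lem}

\begin{proof}
Let $h_1,\ldots,h_r$ be a basis of $R$. Split $W$ into the primary components of $h_1$, split each of these into the primary components of $h_2$, and so on. We obtain $W=W_1\oplus\cdots\oplus W_k$, where each $W_j$ is nonzero and $R$-invariant, and the characteristic polynomial of $h_i$ on $W_j$ is a power of an irreducible polynomial $p_{ij}$. Choose a nonzero vector in each $W_j$.

If $U$ is a nonzero $R$-invariant subspace of $W_j$, then $\tr(h_i|_U)/\dim U$ is the mean of the roots of $p_{ij}$, so it does not depend on $U$. By linearity, neither does $\tr(e|_U)/\dim U$ for any $e\in R$. For an idempotent $e$ this ratio would be $1$ on $eW_j$ and $0$ on $(1-e)W_j$, so one of these two subspaces is zero. Hence a nonzero idempotent in $R$ is the identity on some $W_j$.
\end{proof}

An element of a free abelian group of finite rank is \emph{primitive} if it belongs to a basis, that is, if its coordinates have greatest common divisor $1$. Smith normal form shows that a subgroup $K\leq\Z^n$ contains a primitive element if and only if $\Z^n/K$ can be generated by fewer than $n$ elements, and it finds such an element when there is one. The next lemma is of a familiar kind; compare Levy's work \cite{Levy} on lifting decompositions over Dedekind domains.

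\begin{lem}
\label{basis}
Let $F$ be free abelian of rank $n$, and let $\pi$ be a homomorphism from $F$ onto $C_1\oplus\cdots\oplus C_n$, where the $C_j$ are cyclic, possibly trivial or infinite. Then one can compute a basis $f_1,\ldots,f_n$ of $F$ with $\pi(f_j)\in C_j$ for all $j$.
\end{lem}

\begin{proof}
We may assume $n\geq1$. Let $C_1\cong\Z/m\Z$ with $m\geq0$. We first find a primitive element $f_1$ whose image generates $C_1$. Since $F/\pi^{-1}(C_1)$ is generated by $n-1$ elements, $F$ has a basis $u_1,\ldots,u_n$ with $\pi(u_1)\in C_1$. Choose $w=au_1+w'$, with $w'\in\langle u_2,\ldots,u_n\rangle$, such that $\pi(w)$ generates $C_1$. If $w'=0$, take $f_1=u_1$.

Otherwise let $b$ be the greatest common divisor of the coordinates of $w'$. No prime $p$ divides all of $a$, $b$ and $m$, since $\pi(w)$ would then lie in $pC_1\neq C_1$. Let $t$ be the product of the primes which divide $b$ but not $a$. Each prime divisor of $b$ divides exactly one of $a$ and $tm$, so $\gcd(a+tm,b)=1$. Thus $f_1=w+tmu_1$ is primitive, and $\pi(f_1)=\pi(w)$.

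By induction applied to $F/\langle f_1\rangle$, we can extend $f_1$ to a basis with $\pi(f_j)\in C_1\oplus C_j$ for $j>1$. Subtracting a multiple of $f_1$ from each of these $f_j$ removes the component in $C_1$.
\end{proof}

\section{Abelian direct factors}
\label{abelian}

From now on $G$ is a finitely generated nilpotent group, which is assumed to be torsion-free only where we say so. We write $Z$ for its center, $T$ for the torsion subgroup of $Z$, and $n$ for the rank of the free abelian group $Z^*=\Hom(Z,\Z)$.

\begin{defn}
For $Z\leq X\leq G$, let $\Lambda(X)\leq Z^*$ consist of the homomorphisms $Z\to\Z$ which extend to $X$. Let $\delta(X)$ be the least number of generators of $Z^*/\Lambda(X)$.
\end{defn}

Both are computable. Abelianizing a presentation of $X$ gives a basis of $\Hom(X,\Z)$, and the restrictions of its members to $Z$ generate $\Lambda(X)$.

\begin{lem}
\label{cyclic}
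The group $G$ has an infinite cyclic direct factor if and only if $\delta(G)<n$. In that case one can compute such a factor and a complement.
\end{lem}

\begin{proof}
The primitive elements of $Z^*$ are the surjections $Z\to\Z$. So $\delta(G)<n$ if and only if there are a homomorphism $\lambda\colon G\to\Z$ and an element $z\in Z$ with $\lambda(z)=1$, and these can then be computed. They give $G=\ker\lambda\times\langle z\rangle$. Conversely, the projection onto an infinite cyclic direct factor is such a homomorphism.
\end{proof}

\begin{thm}
\label{thm:a}
Given a finite presentation of a torsion-free nilpotent group $G$, one can decide whether $G$ has a nontrivial abelian direct factor, and compute a decomposition $G\cong H\times\Z^r$ in which $H$ has no such factor.
\end{thm}

\begin{proof}
Abelian direct factors of $G$ are free abelian, so it suffices to split off infinite cyclic factors by Lemma~\ref{cyclic} until none is left. Each step lowers the rank of the center.
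\end{proof}

\section{Nonabelian direct factors}
\label{nonabelian}

We first list the possible direct factors of $G$ modulo the center. It turns out to be enough to locate one nontrivial central element of each nonabelian factor.

\begin{lem}
\label{central}
One can compute a finite set $E$ of nontrivial elements of $Z$ which meets every nonabelian direct factor of $G$.
\end{lem}

\begin{proof}
Let $Y/Z$ be the center of $G/Z$. The commutator map $G\times Y\to Z$ is a homomorphism in each variable. Choose finitely many generators $g_i$ of $G$ and $y_j$ of $Y$. Let $M$ be the matrix whose $(i,j)$ entry is the image of $[g_i,y_j]$ in the vector space $Z\otimes\Q$, and let $W$ be the span of these entries. For $h\in\End(W)$, write $h(M)$ for the result of applying $h$ to each entry. Let $R$ be the set of all $h$ for which there are rational matrices $P$ and $Q$ with
\[
h(M)=PM=MQ.
\]
These equations are linear in $(h,P,Q)$, so $R$ is a computable subspace of $\End(W)$. If $(h,P,Q)$ and $(h',P',Q')$ are two solutions, then
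\[
hh'(M)=h(MQ')=PMQ'=h'(PM)=h'h(M),
\]
so the elements of $R$ commute. Apply Lemma~\ref{idempotents}, and rescale the resulting vectors so that they are the images of elements $z_1,\ldots,z_k\in Z$. Let $E$ consist of the powers $z_j^{|T|}$ and the nontrivial elements of $T$.

Suppose that $G=G_1\times G_2$ with $G_1$ nonabelian, and let $e$ be the projection onto $G_1$. Then $e$ maps $Z$ and $Y$ into themselves, and
\[
e([g_i,y_j])=[e(g_i),y_j]=[g_i,e(y_j)].
\]
Expanding $e(g_i)$ and $e(y_j)$ in the chosen generators, we see that $e$ induces on $W$ an idempotent belonging to $R$.

Since $G_1$ is nilpotent and nonabelian, its second center $Y\cap G_1$ is larger than its center. So $[g,y]\neq1$ for some $g\in G_1$ and $y\in Y\cap G_1$. If $[g,y]\in T$, then $[g,y]\in E\cap G_1$. If not, then $e$ is nonzero on $W$ and therefore fixes the image of some $z_j$. This means that $e(z_j)\in z_jT$. Hence $e$ fixes $z_j^{|T|}$, which thus lies in $E\cap G_1$.
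\end{proof}

\begin{prop}
\label{list}
One can compute a finite set $\X(G)$ of subgroups of $G$ such that $G_1Z\in\X(G)$ for every direct factor $G_1$ of $G$.
\end{prop}

\begin{proof}
We define $\X(G)$ recursively. It consists of $Z$ and the preimages in $G$ of the members of $\X(G/\langle z\rangle)$, where $z$ runs through the set $E$ of Lemma~\ref{central}. The tree of recursive calls is finitely branching, and an infinite branch would give an infinite strictly ascending chain of subgroups of $G$. So the tree is finite by K\"onig's lemma, and we may argue by induction on its height.

Let $G=G_1\times G_2$. If $G_1$ is abelian, then $G_1Z=Z$. Otherwise $G_1$ contains some $z\in E$, and $G/\langle z\rangle=(G_1/\langle z\rangle)\times G_2$. By induction $(G_1/\langle z\rangle)\times Z(G_2)$ belongs to $\X(G/\langle z\rangle)$. Its preimage is $G_1\times Z(G_2)=G_1Z$.
\end{proof}

It remains to recognize the pairs of subgroups which come from a decomposition of $G$.

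\begin{defn}
A pair $X_1,X_2$ of subgroups of $G$ is \emph{admissible} if both contain $Z$, $[X_1,X_2]=1$ and $X_1X_2=G$. The pair \emph{lifts} if there is a decomposition $G=G_1\times G_2$ with $X_i=G_iZ$ for $i=1,2$.
\end{defn}

\begin{lem}
\label{kernels}
Let $X_1,X_2$ be admissible, and let $\phi_i\colon X_i\to A_i$ be homomorphisms to abelian groups such that $(\phi_1,\phi_2)\colon Z\to A_1\times A_2$ is bijective. Then the pair lifts, with $G_i=\ker\phi_i$.
\end{lem}

\begin{proof}
Since $\phi_i(Z)=A_i$, we have $X_i=G_iZ$. Bijectivity also gives $Z=(Z\cap G_1)\times(Z\cap G_2)$. Hence $G=G_1G_2Z=G_1G_2$. As $G_1$ and $G_2$ commute, their intersection lies in $Z$, and so it is trivial.
\end{proof}

\begin{thm}
\label{criterion}
Let $G$ be torsion-free, let $X_1,X_2$ be admissible, and put $\Lambda_i=\Lambda(X_i)$. The following are equivalent:
\begin{enumerate}
\item the pair $X_1,X_2$ lifts;
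\item the union $\Lambda_1\cup\Lambda_2$ contains a basis of $Z^*$;
\item $\Lambda_1+\Lambda_2=Z^*$ and $\delta(X_1)+\delta(X_2)\leq n$.
\end{enumerate}
When they hold, a decomposition $G=G_1\times G_2$ with $X_i=G_iZ$ can be computed.
\end{thm}

\begin{proof}
Assume (1). Then $Z=Z(G_1)\times Z(G_2)$, so $Z^*=Z(G_1)^*\oplus Z(G_2)^*$. Since $X_1=G_1\times Z(G_2)$, the second summand lies in $\Lambda_1$. Likewise the first lies in $\Lambda_2$, and (2) follows.

Assume (2), and divide the basis into $n_1$ members of $\Lambda_1$ and $n_2$ members of $\Lambda_2$. Their extensions to $X_1$ and $X_2$ are the coordinates of homomorphisms $\phi_i\colon X_i\to\Z^{n_i}$. Because $Z$ is free abelian, $(\phi_1,\phi_2)\colon Z\to\Z^n$ is bijective, so Lemma~\ref{kernels} gives (1). Moreover $\Lambda_1+\Lambda_2=Z^*$ and $\delta(X_i)\leq n-n_i$, which gives (3).

Assume (3). By the first condition, the natural map
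\[
Z^*\longrightarrow Z^*/\Lambda_1\oplus Z^*/\Lambda_2
\]
is onto. By the second, its target is a direct sum of $n$ cyclic groups, possibly trivial, each lying in one of the two displayed summands. Lemma~\ref{basis} provides a basis of $Z^*$ each member of which has zero image in $Z^*/\Lambda_1$ or in $Z^*/\Lambda_2$. This is (2). The steps from (3) to (2) to (1) are effective.
\end{proof}

The main theorem now follows.

\begin{thm}
\label{thm:b}
Given a finite presentation of a torsion-free nilpotent group $G$ with no nontrivial abelian direct factor, one can decide whether $G$ is a nontrivial direct product, and if so compute a decomposition of $G$ into directly indecomposable factors.
\end{thm}

\begin{proof}
Compute $\X(G)$. Test each pair of nonabelian members for admissibility, using the word and membership algorithms, and then for condition (3) of Theorem~\ref{criterion}, using Smith normal form. If $G=G_1\times G_2$ with both factors nontrivial, then both are nonabelian, and the pair $G_1Z,G_2Z$ is tested and passes. So $G$ is indecomposable if no pair passes.

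If a pair passes, Theorem~\ref{criterion} computes $G=G_1\times G_2$ with both factors nonabelian. Each factor again has no nontrivial abelian direct factor, and its center has smaller rank than $Z$. We finish by recursion.
\end{proof}

\section{Groups with torsion}
\label{torsion}

Allowing torsion adds only a finite search, because the homomorphisms from a finitely presented group to the finite group $T$ can be listed.

\begin{thm}
\label{thm:c}
Given a finite presentation of any nilpotent group $G$, one can decide whether $G$ is a nontrivial direct product, and if so compute a decomposition of $G$ into directly indecomposable factors.
\end{thm}

\begin{proof}
We claim that an admissible pair lifts if and only if it satisfies condition (3) of Theorem~\ref{criterion} and there are homomorphisms $\tau_i\colon X_i\to T$ for which
\[
(\tau_1,\tau_2)\colon T\longrightarrow\tau_1(X_1)\times\tau_2(X_2)
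\]
is bijective. The proof of Theorem~\ref{criterion} used torsion-freeness only in passing from (2) to (1). So a pair which lifts satisfies (3). For $\tau_1$ we may then take the projection of $X_1=G_1\times Z(G_2)$ onto $Z(G_2)$, followed by a retraction of $Z(G_2)$ onto its torsion subgroup, and symmetrically for $\tau_2$. Conversely, (3) gives homomorphisms $\phi_i\colon X_i\to\Z^{n_i}$ as before, which together map $Z/T$ bijectively onto $\Z^n$. Lemma~\ref{kernels} therefore applies to the two homomorphisms $(\phi_i,\tau_i)\colon X_i\to\Z^{n_i}\times\tau_i(X_i)$. This proves the claim.

With Proposition~\ref{list}, the claim lets us find a decomposition into two nonabelian factors whenever one exists. Lemma~\ref{cyclic} finds infinite cyclic factors. The finite abelian direct factors are the images of the idempotent endomorphisms of $G$ with values in $T$, and these can be listed. Thus we can split a nonabelian $G$ whenever it is decomposable, while abelian groups are handled by their structure theorem. Repeated splitting terminates, since each nontrivial factor has a nontrivial center and the number of nontrivial factors in a direct decomposition of $Z$ is bounded.
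\end{proof}

\section{Examples}
\label{examples}

We illustrate the algorithm with the groups of Baumslag \cite{Baumslag} which also serve as examples in \cite{BMO}. For an integer $p\geq2$, let $B_p$ be the split extension of the free abelian group on $a,s,c,f$ by an infinite cyclic group $\langle t\rangle$, where
\[
a^t=ab,\qquad s^t=sc,\qquad c^t=c,\qquad f^t=f,
\]
and $b$ stands for $s^pf^{-1}$. The center of $B_p$ is $\langle c,f\rangle$ and its derived group is $\langle b,c\rangle$. For coprime $p,q\geq2$, form $S=S(p,q)$ from $B_p\times B_q$ by identifying the two copies of $f$. We write $\beta,\gamma,\sigma$ for the elements of $B_q$ corresponding to $b,c,s$. Then $S$ is torsion-free, $Z=\langle c,\gamma,f\rangle$ and $n=3$. Every homomorphism $S\to\Z$ maps $Z$ into $pq\Z$, so $S$ has no nontrivial abelian direct factor.

In Lemma~\ref{central} we have $Y=\langle s,\sigma\rangle Z$. The matrix $M$ has just two nonzero entries, multiples of $c$ and $\gamma$, and they lie in different rows and columns. So $R$ consists of the diagonal maps in the basis $c,\gamma$, and we may take $E=\{c,\gamma\}$. The computation in the quotients is similar. Once $c$ has been factored out, $b$ takes its place, and once $b$ has been factored out the image of $B_p$ is central. The same holds for $\gamma$ and $\beta$. Hence $\X(S)$ consists of the nine subgroups $UVZ$ with
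\[
U\in\{1,\langle s\rangle,B_p\},\qquad V\in\{1,\langle\sigma\rangle,B_q\}.
\]
The only admissible pair of nonabelian members is $B_pZ,B_qZ$. Now
\[
\Lambda(B_pZ)=\{\lambda\in Z^*:\lambda(c)=0,\ \lambda(f)\in p\Z\},
\]
with quotient $\Z\oplus\Z/p\Z$, and similarly for $q$. The two subgroups of $Z^*$ have sum $Z^*$, but $\delta(B_pZ)+\delta(B_qZ)=4>3$. So $S$ is indecomposable.

Next let $D=S(2,3)\times S(4,9)$, so that $n=6$. Every homomorphism $D\to\Z$ takes even values on the center $Z$ of $D$, so $D$ has no nontrivial abelian direct factor. For the admissible pair $X_1=B_2B_9Z$, $X_2=B_3B_4Z$, the calculation above gives $\Lambda_1+\Lambda_2=Z^*$ and
\[
Z^*/\Lambda_1\cong\Z^2\oplus\Z/18\Z,\qquad
Z^*/\Lambda_2\cong\Z^2\oplus\Z/12\Z.
\]
Thus $\delta(X_1)+\delta(X_2)=6$, and the pair lifts to a decomposition $D=D_1\times D_2$. The abelianization of $B_p/Z(B_p)$ is $\Z^2\oplus\Z/p\Z$. So the torsion subgroups of the abelianized central quotients of $D_1$, $S(2,3)$ and $S(4,9)$ have orders $18$, $6$ and $36$. A refinement of $D_1\times D_2$ into indecomposable factors therefore has either more than two factors, or a factor isomorphic to neither $S(2,3)$ nor $S(4,9)$. Hence uniqueness of decomposition fails even in the absence of abelian factors.

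Finally we explain why the lifting test in \cite[Theorem~25]{BMO} had to be replaced. That test lets $H_i$ be generated by arbitrary representatives of a polycyclic generating sequence of $X_i/Z$, and asks for a decomposition $Z=Z_1\times Z_2$ with $Z(H_i)\leq Z_i$. Let $B=\langle a,t\rangle\leq B_p$, let $\widetilde B$ be a copy of $B$ with center $\langle z\rangle$, and take $G=B\times\widetilde B$. The pair $BZ,\widetilde BZ$ certainly lifts. We may choose the representatives $t,a,bz$ for the first member, and representatives generating $\widetilde B$ for the second. Since $b=a^{-1}a^t\in H_1$, we get $z\in Z(H_1)\cap Z(H_2)$, and the test rejects the pair. The conditions of Theorem~\ref{criterion} involve no choice of representatives.

\begin{thebibliography}{9}

\bibitem{Baumslag}
G.~Baumslag,
\emph{Direct decompositions of finitely generated torsion-free nilpotent groups},
Math. Z. \textbf{145} (1975), 1--10.

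\bibitem{BCRS}
G.~Baumslag, F.~B. Cannonito, D.~J.~S. Robinson and D.~Segal,
\emph{The algorithmic theory of polycyclic-by-finite groups},
J. Algebra \textbf{142} (1991), 118--149.

\bibitem{BMO}
G.~Baumslag, C.~F. Miller~III and G.~Ostheimer,
\emph{Decomposability of finitely generated torsion-free nilpotent groups},
arXiv:1510.05632 (2015).

\bibitem{FR}
K.~Friedl and L.~R\'onyai,
\emph{Polynomial time solutions of some problems in computational algebra},
Proc. 17th ACM Symposium on Theory of Computing (1985), 153--162.

\bibitem{GMO}
A.~Garreta, A.~Miasnikov and D.~Ovchinnikov,
\emph{Full rank presentations and nilpotent groups: structure, Diophantine problem, and genericity},
arXiv:1612.01242 (2016).

\bibitem{Levy}
L.~S. Levy,
\emph{Decomposing pairs of modules},
Trans. Amer. Math. Soc. \textbf{122} (1966), 64--80.

\bibitem{Myasnikov}
A.~G. Myasnikov,
\emph{Definable invariants of bilinear mappings},
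Siberian Math. J. \textbf{31} (1990), 89--99.

\bibitem{Sims}
C.~C. Sims,
\emph{Computation with finitely presented groups},
Cambridge University Press, 1994.

\bibitem{Wilson}
J.~B. Wilson,
\emph{Finding direct product decompositions in polynomial time},
arXiv:1005.0548 (2010).

\end{thebibliography}

\end{document}
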